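\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\fix}{fix}

\title{A short proof of the Hamilton cycle count\\ in sparse random directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ferber, Kwan and Sudakov proved that the random directed graph process typically has $n!\,((1+o(1))\log n/n)^n$ Hamilton cycles at the first moment when all in- and out-degrees are positive, and that the count is typically $n!\,((1+o(1))p)^n$ at any edge density $p\ge(\log n+\omega(1))/n$. Their argument is built on Frieze's algorithm for finding a Hamilton cycle. We give a short, self-contained proof of both results. An induction produces many 1-factors, and a second moment calculation shows that about one in $n$ of them is already a Hamilton cycle. Frieze's hitting-time theorem is not used, and follows as a corollary.
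\end{abstract}

\section{Introduction}

A directed cycle that visits all the vertices of a digraph is called a \emph{Hamilton cycle}. Two basic questions about a random graph or digraph are when such a cycle first appears, and how many there are once it does.

For undirected graphs, P\'osa \cite{Pos76} and Korshunov \cite{Kor76} located the threshold for existence. Bollob\'as \cite{Bol84} and Ajtai, Koml\'os and Szemer\'edi \cite{AKS85} showed that a Hamilton cycle typically appears together with minimum degree two. Glebov and Krivelevich \cite{GK13}, improving on Cooper and Frieze \cite{CF89}, determined the number of Hamilton cycles from that moment on, up to a factor $(1+o(1))^n$.

To discuss digraphs, put $N=n(n-1)$ and list the $N$ ordered pairs of distinct elements of $[n]=\{1,\dots,n\}$ in uniformly random order. The first $m$ pairs form a digraph $D_m$, and the sequence $(D_m)$ is the \emph{random digraph process}. Write $m_*$ for the least $m$ such that $D_m$ has no vertex of in-degree or out-degree zero. There is no Hamilton cycle before time $m_*$. Frieze \cite{Fri88}, sharpening a bound of McDiarmid \cite{McD80}, proved that a.a.s.\footnote{That is, with probability tending to $1$ as $n\to\infty$.}\ there is one at time $m_*$. He starts with a spanning collection of disjoint cycles and merges them by patching and rotations. Montgomery \cite{Mon20} later proved a resilience version of this theorem by absorption.

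The counting problem was treated for denser random digraphs by Janson \cite{Jan94}, by Ferber, Kronenberg and Long \cite{FKL17}, and by Ferber and Long \cite{FL19}. Ferber, Kwan and Sudakov \cite{FKS18} then covered the whole range with the two theorems below. Their proof combines the internal steps of Frieze's algorithm, as presented in \cite{Fri88,LSV12}, with the Egorychev--Falikman and Ore--Ryser theorems and with double counting.

We give a proof that needs none of these ingredients. It has a single round of edge exposure and never merges two cycles. Vertices of small degree enter only through the classical fact that a random bipartite graph has a perfect matching once it has no isolated vertex.

\begin{thm}\label{thm:m}
Let $n\log n+\omega(n)\le m\le N$ and $p=m/N$. Then a.a.s.\ the number of Hamilton cycles in $D_m$ is $n!\,((1+o(1))p)^n$.
\end{thm}

\begin{thm}\label{thm:hit}
A.a.s.\ the number of Hamilton cycles in $D_{m_*}$ is $n!\,((1+o(1))\log n/n)^n$.
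\end{thm}

\subsection{Notation}

We view a set $G\subseteq[n]^2$ both as a digraph on $[n]$ with loops allowed, and as a bipartite graph between two copies of $[n]$. We write $d^+(x)$ for the out-degree of $x$, and $e(X,Y)=|G\cap(X\times Y)|$. Let $\M(G)$ be the set of permutations $\alpha\in S_n$ with $(x,\alpha(x))\in G$ for all $x$. These are the \emph{1-factors} of the digraph and the perfect matchings of the bipartite graph. Their number is $\per(G)$. The Hamilton cycles are exactly the $n$-cycles in $\M(G)$, and their number is $h(G)$.

For $\pi\in S_n$, let $\fix(\pi)$ be the number of fixed points of $\pi$, and let $P_\pi$ be the permutation matrix with $P_\pi e_x=e_{\pi(x)}$. Logarithms are natural, and $n$ is assumed to be large in all asymptotic statements. We use freely that $n!=((1+o(1))n/e)^n$ and $n=(1+o(1))^n$.

\section{Proof outline and ingredients}\label{sec:outline}

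The upper bounds are first moment estimates. For the lower bounds we allow loops, which lie on no Hamilton cycle. Give the pairs $(x,y)\in[n]^2$ independent labels $U_{xy}$, uniform in $[0,1]$, and for $p\ge0$ put
\[
G_p=\{(x,y):U_{xy}\le p\}.
\]
We realise the process $(D_m)$ by listing the non-loop pairs in increasing order of label. Let $T$ be the least $p$ for which the bipartite graph $G_p$ has no isolated vertex. Our starting point is the following result of Erd\H os and R\'enyi \cite{ER64} and Bollob\'as and Thomason \cite{BT85}.

\begin{lem}\label{lem:pm}
If $f=f(n)\to\infty$, then a.a.s.\ $|nT-\log n|\le f$ and $G_T$ has a perfect matching.
\end{lem}

The first step (Lemma~\ref{lem:count}) passes from one perfect matching to many. If a bipartite graph has a perfect matching and is dense between all large sets, then some vertex has many edges that each extend to a perfect matching. Deleting the ends of such an edge preserves both hypotheses, so we can use induction. This follows the pattern of M.~Hall's bound for systems of distinct representatives \cite{Hal48}. As in the Dulmage--Mendelsohn decomposition \cite{DM58}, we recognise the extendable edges through strong components.

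The second step (Lemma~\ref{lem:ratio}) passes from perfect matchings to Hamilton cycles. For $\sigma\in S_n$, let
\[
\sigma(G)=\{(x,\sigma(y)):(x,y)\in G\},\qquad\text{so that}\qquad \M(\sigma(G))=\{\sigma\alpha:\alpha\in\M(G)\}.
\]
This relabelling does not change the distribution of $G_p$ or of $G_T$. In \cite{FKS18}, as in \cite{Fri88,LSV12}, a random $\sigma$ serves to give a 1-factor only $O(\log n)$ cycles, which must then be merged. Moment calculations over $\sigma$ are also used in \cite{FM25,FSS24}, to control short cycles before merging. Our observation is that $\sigma$ can do the whole job. Each $\sigma\alpha$ is an $n$-cycle with probability $1/n$, and on average over pairs of 1-factors these events are almost uncorrelated. The correlations are given by a formula of Boccara \cite{Boc80}, which we write with a determinant.

\begin{lem}\label{lem:boccara}
For $\pi\in S_n$, let $\rho(\pi)$ be the probability that $\sigma$ and $\sigma\pi$ are both $n$-cycles, where $\sigma$ is uniform in $S_n$. Then
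\[
\rho(\pi)=\frac1n\int_0^1\det\big(tI+(1-t)P_\pi\big)\,dt.
\]
\end{lem}

Lemmas~\ref{lem:pm} and~\ref{lem:boccara} are both classical. Their proofs are short, and we include them in Appendix~\ref{app}.

We need two standard inequalities. Hadamard's inequality bounds the absolute value of a determinant by the product of the Euclidean lengths of its rows, or of its columns. The Chernoff bound \cite[Theorem~2.1]{JLR00} says that a binomial random variable with mean $\mu$ is less than $(1-\delta)\mu$ with probability at most $e^{-\delta^2\mu/2}$.

\section{Proofs of Theorems \ref{thm:m} and \ref{thm:hit}}

We begin with the upper bounds. Each of the $(n-1)!$ possible Hamilton cycles lies in $D_m$ with probability at most $(m/N)^n$. By Markov's inequality, a.a.s.\ $h(D_m)\le n!\,(m/N)^n$, as required in Theorem~\ref{thm:m}. Now take $m=\lceil n\log n+n\log\log n\rceil$. The probability that $D_m$ has a vertex of in-degree or out-degree zero is at most $2n(1-1/n)^m=o(1)$. So a.a.s.\ $D_{m_*}\subseteq D_m$, and the upper bound in Theorem~\ref{thm:hit} follows.

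For the lower bounds, we first count perfect matchings.

\begin{lem}\label{lem:count}
Let $k\ge1$ and $n\ge3k$ be integers, and let $q>0$. Suppose that $G\subseteq[n]^2$ has a perfect matching, and that $e(X,Y)\ge q|X||Y|$ for all $X,Y\subseteq[n]$ with $|X|,|Y|\ge k$. Then
\[
\per(G)\ge q^{n-3k}\,(n-3k)!.
\]
\end{lem}

\begin{proof}
We use induction on $n$. The case $n=3k$ is immediate, so let $n>3k$. Relabel the second part so that the identity is a perfect matching. The digraph $G$ then has a loop at every vertex.

Order the vertices so that each strong component is an interval and all edges between different components point forwards. Let $C$ be the component of the $k$th vertex. Fewer than $k$ vertices precede $C$. Also, fewer than $k$ vertices follow $C$, because they send no edge to the first $k$ vertices. Hence $|C|>n-2k>k$, and so $e(C,C)\ge q|C|^2$. Some $x\in C$ therefore has at least $q|C|\ge q(n-3k)$ out-neighbours $y\in C$, where we allow $y=x$.

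Each such edge $(x,y)$ lies on a directed cycle, possibly a loop. Together with the loops at all other vertices, this cycle forms a 1-factor. So if we delete $x$ from the first part and $y$ from the second, the remaining bipartite graph still has a perfect matching. It also inherits the density condition. By induction, $(x,y)$ lies in at least $q^{n-1-3k}(n-1-3k)!$ perfect matchings of $G$. Summing over $y$ completes the proof.
\end{proof}

The next lemma is the heart of the argument. It assumes nothing about $G$ beyond its numbers of edges and of perfect matchings.

\begin{lem}\label{lem:ratio}
Let $c>0$ be a constant and let $d=d(n)\to\infty$. Suppose that $G\subseteq[n]^2$ has at most $dn$ edges and that $\per(G)\ge(cd)^n$. If $\sigma$ is uniform in $S_n$, then a.a.s.
\[
h(\sigma(G))=(1+o(1))\,\frac{\per(G)}{n},
\]
uniformly over all such $G$.
\end{lem}

\begin{proof}
Put $K=\per(G)$ and $Z=h(\sigma(G))$. Then $Z$ counts the $\alpha\in\M(G)$ for which $\sigma\alpha$ is an $n$-cycle, so $\E Z=K/n$. Let $\alpha,\beta$ be independent uniform elements of $\M(G)$, and let $\pi=\alpha^{-1}\beta$. Since $\sigma\beta=(\sigma\alpha)\pi$,
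\[
\E Z^2=K^2\,\E\rho(\pi).
\]
By Chebyshev's inequality, it is enough to prove that $\E\rho(\pi)\le(1+o(1))/n^2$. Fix $0<\varepsilon<1$. We make three estimates.

First, $\pi$ is even about half of the time. Let $A$ be the adjacency matrix of the digraph $G$, so that $\E\sgn(\pi)=(\det A/K)^2$. Hadamard's inequality and the AM--GM inequality give $(\det A)^2\le\prod_x d^+(x)\le d^n$. Hence $0\le\E\sgn(\pi)\le(c^2d)^{-n}$, and
\begin{equation}\label{eq:even}
\Pr(\pi\text{ is even})=\tfrac12+o(1).
\end{equation}

Second, $\pi$ has few fixed points. These are the $x$ with $\beta(x)=\alpha(x)$. Since $\beta$ selects one out-neighbour of each vertex, for every $\alpha$ we have
\[
\sum_{\beta\in\M(G)}d^{\,\fix(\alpha^{-1}\beta)}\le\prod_x\big(d+d^+(x)\big)\le(2d)^n,
\]
again by AM--GM. So $\E\, d^{\,\fix(\pi)}\le(2/c)^n$, and Markov's inequality gives
\begin{equation}\label{eq:fix}
\Pr\big(\fix(\pi)>\varepsilon n\big)\le\Big(\frac{2}{c\,d^{\varepsilon}}\Big)^n=o(n^{-2}).
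\end{equation}

Third, suppose that $\pi$ moves at least $s=(1-\varepsilon)n$ points. Column $x$ of $tI+(1-t)P_\pi$ has length $1$ if $\pi$ fixes $x$. Otherwise its length is $\sqrt{1-2t(1-t)}\le e^{-t(1-t)}$. By Lemma~\ref{lem:boccara} and Hadamard's inequality,
\begin{equation}\label{eq:rho}
\rho(\pi)\le\frac1n\int_0^1e^{-st(1-t)}\,dt=\frac{2}{ns}\int_0^{s/2}e^{-u(1-u/s)}\,du=\frac{2+o(1)}{(1-\varepsilon)n^2}.
\end{equation}
The last integral tends to $1$ by dominated convergence, as its integrand is at most $e^{-u/2}$.

Finally, $\rho(\pi)=0$ for odd $\pi$, because all $n$-cycles have the same sign, and $\rho(\pi)\le1$ always. Combining \eqref{eq:even}, \eqref{eq:fix} and \eqref{eq:rho},
\[
\E\rho(\pi)\le\Big(\frac12+o(1)\Big)\frac{2+o(1)}{(1-\varepsilon)n^2}+o(n^{-2})=\frac{1+o(1)}{(1-\varepsilon)n^2}.
\]
Since $\varepsilon$ was arbitrary, this is the required bound. None of the error terms depends on $G$.
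\end{proof}

We now apply these two lemmas to the random graph, in a form that serves both theorems.

\begin{lem}\label{lem:lower}
Let $0.9\log n/n\le p\le1$ and $G=G_{\max\{p,T\}}$. Then a.a.s.\ $h(G)\ge n!\,((1-o(1))p)^n$.
\end{lem}

\begin{proof}
Put $\delta=(np)^{-1/5}$, $k=\lceil\delta n\rceil$ and $q=(1-\delta)p$. By the Chernoff bound, the probability that $G_p$ has $e(X,Y)<q|X||Y|$ for some $X,Y$ of size at least $k$ is at most
\[
4^n\exp(-\delta^4n^2p/2)=4^n\exp\big(-n(np)^{1/5}/2\big)=o(1).
\]
The graph $G$ contains both $G_p$ and $G_T$, so by Lemma~\ref{lem:pm} it a.a.s.\ satisfies the hypotheses of Lemma~\ref{lem:count}. As $k\log(np)=o(n)$, we obtain that a.a.s.
\[
\per(G)\ge\Big(\frac{q(n-3k)}{e}\Big)^{n-3k}=\Big((1-o(1))\frac{np}{e}\Big)^n.
\]
By Lemma~\ref{lem:pm} again, a.a.s.\ $G\subseteq G_{2p}$, and by Chebyshev's inequality $G_{2p}$ a.a.s.\ has at most $3n^2p$ edges.

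Condition on an outcome of $G$ with these properties, and let $\sigma$ be an independent uniform permutation. Lemma~\ref{lem:ratio}, with $d=3np$ and $c=1/9$, shows that a.a.s.
\[
h(\sigma(G))=(1+o(1))\frac{\per(G)}{n}\ge n!\,((1-o(1))p)^n.
\]
It remains to note that $\sigma(G)$ and $G$ have the same distribution. Indeed, replacing each label $U_{xy}$ by $U_{x,\sigma^{-1}(y)}$ preserves the joint distribution of the labels, leaves $T$ unchanged, and turns $G$ into $\sigma(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
Take $p=(\log n-\log\log n)/n$. By Lemma~\ref{lem:pm}, a.a.s.\ $T\ge p$, so Lemma~\ref{lem:lower} gives a.a.s.\ $h(G_T)\ge n!\,((1-o(1))\log n/n)^n$. Let $T'$ be the largest label of an edge of $D_{m_*}$. The bipartite graph $G_{T'}$ contains $D_{m_*}$, so it has no isolated vertex, and $T\le T'$. Thus every non-loop edge of $G_T$ lies in $D_{m_*}$, and $h(D_{m_*})\ge h(G_T)$.
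\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:m}]
Take $p'=(1-1/\log n)\,m/N$. Then $np'-\log n\to\infty$, so a.a.s.\ $T\le p'$ by Lemma~\ref{lem:pm}. Lemma~\ref{lem:lower} gives a.a.s.\ $h(G_{p'})\ge n!\,((1-o(1))m/N)^n$. The number of non-loop edges of $G_{p'}$ is binomial, with mean $m-m/\log n$ and variance at most $m$. By Chebyshev's inequality it is a.a.s.\ at most $m$. In that case all these edges lie in $D_m$, and $h(D_m)\ge h(G_{p'})$.
\end{proof}

\appendix
\section{Proofs of Lemmas \ref{lem:pm} and \ref{lem:boccara}}\label{app}

Neither proof in this appendix is new. The first is the usual argument through Hall's marriage theorem, as in \cite[Section~4.1]{JLR00}.

\begin{proof}[Proof of Lemma~\ref{lem:pm}]
We may assume $f\le\log\log n$. For $p=(\log n+f)/n$, the union bound gives $\Pr(T>p)\le2n(1-p)^n=o(1)$. For $p=(\log n-f)/n$, the independence of the out-degrees gives $\Pr(T\le p)\le(1-(1-p)^n)^n\le\exp(-(1-o(1))e^{f})=o(1)$. In particular, a.a.s.\ $G_a\subseteq G_T\subseteq G_b$, where $a=0.9\log n/n$ and $b=2\log n/n$.

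Suppose that these inclusions hold and that $G_T$ has no perfect matching. By Hall's theorem, there is a set $X$ in one of the two parts whose neighbourhood $Y$ in $G_T$ is smaller than $X$. Choose such a set, from either part, with $j=|X|$ minimal. As no vertex is isolated, $j\ge2$. By minimality, $|Y|=j-1$ and each vertex of $Y$ has at least two neighbours in $X$; otherwise we could delete a vertex from $X$. The complement of $Y$ in its part also violates Hall's condition, so $j\le n-j+1$.

Thus $G_a$ has no edge between $X$ and the complement of $Y$, while in $G_b$ each vertex of $Y$ has at least two neighbours in $X$. These two events involve disjoint sets of labels. Using $j!\ge(j/e)^j$, the probability that such $X$ and $Y$ exist is at most
\[
2\sum_{2\le j\le\frac{n+1}2}\binom nj\binom n{j-1}(jb)^{2j-2}e^{-aj(n-j+1)}
\le2n\sum_{2\le j\le\frac{n+1}2}\Big((2e\log n)^2\,n^{-0.9(n-j+1)/n}\Big)^j.
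\]
The term $j=2$ contributes $n^{-0.8+o(1)}$. In every other term the bracket is at most $n^{-0.45+o(1)}$, so together they contribute at most $n^{-0.35+o(1)}$.
\end{proof}

The second proof is the hook-character computation of Stanley \cite{Sta81}. See \cite{Des26} for a recent account, and \cite{Zag95} for sharper forms of the bound \eqref{eq:rho}.

\begin{proof}[Proof of Lemma~\ref{lem:boccara}]
Let $W\subseteq\mathbb C^n$ be the space of vectors with coordinate sum zero, and let $Q_\sigma$ be the restriction of $P_\sigma$ to $W$. For $0\le j\le n-1$, let $\chi_j$ be the character of $S_n$ on the exterior power $\bigwedge^jW$, which has dimension $\binom{n-1}j$. Then
\begin{equation}\label{eq:char}
\det(aI+bQ_\sigma)=\sum_{j=0}^{n-1}a^{n-1-j}b^j\chi_j(\sigma)
\end{equation}
for all scalars $a,b$. The $\chi_j$ are distinct irreducible real characters \cite[Proposition~3.12 and Exercise~4.6]{FH91}. So the orthogonality relations \cite[Theorem~2.13]{Isa76} say that $\E[\chi_i(\sigma)\chi_j(\sigma\pi)]$ equals $\chi_j(\pi)/\binom{n-1}j$ if $i=j$, and equals $0$ otherwise.

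If $\sigma$ has at least two cycles, then $Q_\sigma$ has eigenvalue $1$, so $\det(I-Q_\sigma)=0$. If $\sigma$ is an $n$-cycle, then the eigenvalues of $Q_\sigma$ are the $n$th roots of unity other than $1$, so $\det(I-Q_\sigma)=n$. By \eqref{eq:char}, the indicator function of the $n$-cycles is therefore $\frac1n\sum_j(-1)^j\chi_j$. Orthogonality and the beta integral now give
\[
\rho(\pi)=\frac1{n^2}\sum_{j=0}^{n-1}\frac{\chi_j(\pi)}{\binom{n-1}j}
=\frac1n\int_0^1\sum_{j=0}^{n-1}t^{n-1-j}(1-t)^j\chi_j(\pi)\,dt
=\frac1n\int_0^1\det\big(tI+(1-t)Q_\pi\big)\,dt.
\]
We may replace $Q_\pi$ by $P_\pi$ in the last determinant, because $tI+(1-t)P_\pi$ fixes the all-ones vector, which spans a complement of $W$.
\end{proof}

\end{document}
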